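\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The cube move for $s$-embeddings via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Melotti, Ramassamy and Th\'evenin proved that three tangential quads tiling a hexagon can be flipped, in exactly one way, into three other tangential quads. We give a short proof of this theorem which uses only the triangle inequality and one winding number. The new central point is the vertex of a weighted Voronoi diagram for the shortest-path distance in the hexagon. The proof also determines which hexagons admit such a tiling.
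\end{abstract}

\section{Introduction}

The star-triangle transformation of the Ising model trades a vertex of degree three for a triangle, and preserves the joint law of the remaining spins \cite[Section 6.4]{Baxter}. Chelkak \cite{Chelkak,Chelkak2} encoded planar Ising models by tilings called \emph{$s$-embeddings}. Their tiles are \emph{tangential quads}: quadrilaterals $ABCD$, convex or not, such that $AB+CD=BC+DA$. For such tilings, the counterpart of the star-triangle transformation is the \emph{cube move} of Figure~\ref{fig:cube}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.25]
\begin{scope}
 \draw (90:1)--(150:1)--(210:1)--(270:1)--(330:1)--(30:1)--cycle;
 \foreach \a in {90,210,330} {\draw (0,0)--(\a:1); \fill (\a:1) circle (1.6pt);}
 \foreach \a in {150,270,30} {\draw[fill=white] (\a:1) circle (1.6pt);}
 \draw[fill=white] (0,0) circle (1.6pt);
 \foreach \k/\a in {1/90,2/150,3/210,4/270,5/330,6/30} {\node at (\a:1.27) {$A_{\k}$};}
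 \node at (0,-0.3) {$A_0$};
\end{scope}
\draw[<->,thick] (1.7,0)--(2.7,0);
\begin{scope}[xshift=4.4cm]
 \draw (90:1)--(150:1)--(210:1)--(270:1)--(330:1)--(30:1)--cycle;
 \foreach \a in {150,270,30} {\draw (0,0)--(\a:1); \draw[fill=white] (\a:1) circle (1.6pt);}
 \foreach \a in {90,210,330} {\fill (\a:1) circle (1.6pt);}
 \fill (0,0) circle (1.6pt);
 \foreach \k/\a in {1/90,2/150,3/210,4/270,5/330,6/30} {\node at (\a:1.27) {$A_{\k}$};}
 \node at (0,0.3) {$A_7$};
\end{scope}
\end{tikzpicture}
\caption{The two tilings of a hexagon exchanged by a cube move.}
\label{fig:cube}
\end{figure}

The main theorem of Melotti, Ramassamy and Th\'evenin says that this move can always be performed. In their terminology, $1$-embeddings have the unique proper flip property.

\begin{theorem}[{\cite[Theorems 1.1 and 3.1]{MRT}}]
\label{thm:main}
A hexagon $A_1\dots A_6$ can be tiled by three tangential quads as on the left of Figure~\ref{fig:cube} if and only if it can be tiled by three tangential quads as on the right. In that case the points $A_0$ and $A_7$ are unique.
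\end{theorem}

The existence proof in \cite{MRT} turns the tiling into a solution of a linear system by means of \cite[Proposition 4.7]{Chelkak}. It then carries that solution through the star-triangle transformation with Jacobi elliptic functions, and finally checks the orientation of the new quads. Uniqueness comes from a separate study of hyperbolas with a common focus. It is also observed in \cite{MRT} that the move factors, through the dimer model, into six of the Miquel moves of \cite{KLRR}.

Our proof uses none of these tools. We characterize the hexagons that can be tiled, by a condition that does not distinguish between the two tilings. Take indices modulo $6$, put $\ell_i=A_iA_{i+1}$, and let $d(X,Y)$ be the length of a shortest path from $X$ to $Y$ inside the hexagon.

\begin{theorem}
\label{thm:criterion}
Each of the two tilings in Theorem~\ref{thm:main} exists if and only if
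\begin{gather}
\ell_1+\ell_3+\ell_5=\ell_2+\ell_4+\ell_6, \label{eq:sum}\\
d(A_i,A_{i+3})>\ell_i-\ell_{i+1}+\ell_{i+2}\quad\text{for every } i, \label{eq:diag}
\end{gather}
and it is then unique.
\end{theorem}

Theorem~\ref{thm:main} is an immediate consequence. Uniqueness and the necessity of \eqref{eq:diag} both follow from one inequality for two crossing paths. For existence, we show that three weighted Voronoi cells have a common point.

The necessity of \eqref{eq:sum} is noted in \cite[Proposition 2.6]{MRT}. The full criterion and this route to the cube move are new as far as we know, but the ingredients are classical. The uncrossing of paths goes back to Monge. Voronoi diagrams for the distance $d$ were studied by Aronov \cite{Aronov}, and our winding number argument is a planar case of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}. Condition \eqref{eq:diag} was suggested by the fact that the origami map of an $s$-embedding is $1$-Lipschitz \cite{Chelkak2,CLR}. Demaine and Ku \cite{DK} and Galashin \cite{Galashin} use conditions of this kind to fill a polygon with a crease pattern, whose combinatorics is not prescribed in advance. No result from these papers is needed for Theorem~\ref{thm:criterion}.

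\subsection*{Organization of the paper}

Section~\ref{sec:def} fixes the setting and records two facts on shortest paths. Section~\ref{sec:cube} proves Theorems~\ref{thm:main} and~\ref{thm:criterion}. Appendix~\ref{sec:ising}, on which these proofs do not depend, recovers the further statement of \cite{MRT} that the cube move acts on coupling constants as the star-triangle transformation.

\section{Definitions}
\label{sec:def}

We write $AB$ for the Euclidean distance between two points and $[AB]$ for the closed segment joining them.

\subsection{Hexagons and their centers}

A polygon is \emph{proper} if its sides form a Jordan curve, and we then identify it with the closed region that it bounds. Its interior angles may take any value in $(0,2\pi)$. Throughout the paper, $H=A_1\dots A_6$ is a proper hexagon. Note that a quad $PA_{i-1}A_iA_{i+1}$ is tangential exactly when
\begin{equation}
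\label{eq:tang}
PA_{i-1}-PA_{i+1}=\ell_{i-1}-\ell_i.
\end{equation}

\begin{definition}
An interior point $P$ of $H$ is an \emph{odd center} if each of the three \emph{spokes} $[PA_j]$, $j$ odd, meets $\partial H$ only at $A_j$, and if \eqref{eq:tang} holds for every even $i$. \emph{Even centers} are defined by exchanging the parities.
\end{definition}

Two spokes meet only at $P$, since otherwise one of them would contain the endpoint of the other. Hence the spokes cut $H$ into three proper tangential quads, all oriented like $H$. Conversely, the central point of such a tiling is a center. Thus the points $A_0$ and $A_7$ of Theorem~\ref{thm:main} are precisely the odd and the even centers. Both tilings fill the same region, so exchanging them inside a larger $s$-embedding yields an $s$-embedding again. We do not need the assumption of \cite[Definition 2.5]{MRT} that neither $A_1,A_3,A_5$ nor $A_2,A_4,A_6$ are collinear.

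\subsection{Shortest paths}

By compactness, any two points $X,Y\in H$ are joined by a shortest path in $H$. Its length $d(X,Y)$ defines a metric, and $d(X,Y)\geq XY$, with equality if $[XY]\subset H$. Near each of its points, $H$ coincides with a disk, a half-disk or (at a vertex) a sector centered at that point. It follows that $d(X,\cdot)$ is continuous, and that shortest paths are simple polygonal lines which turn only at vertices of $H$.

\begin{lemma}
\label{lem:paths}
Let $P$ be an interior point of $H$.
\begin{itemize}
\item[(i)] If a shortest path from $A_i$ to $P$ contains no other vertex of $H$, then it is the segment $[A_iP]$, and it meets $\partial H$ only at $A_i$.
\item[(ii)] A vertex $A_j$ cannot lie both on a shortest path from $A_{j-1}$ to $P$ and on a shortest path from $A_{j+1}$ to $P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The path does not turn, so it is a segment. Follow it from $P$ until it first meets $\partial H$. If this happened before $A_i$, the segment would cross a side transversally and leave $H$.

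(ii) Let $\gamma$ be a shortest path from $A_j$ to $P$. If the claim failed, each of the two sides at $A_j$, followed by $\gamma$, would be a shortest path. The first segment of $\gamma$ divides the interior angle at $A_j$ into two parts, one of which is smaller than $\pi$ (possibly zero). Cutting that corner shortens one of the two paths, a contradiction.
\end{proof}

\section{The cube move}
\label{sec:cube}

We first show that an odd center is unique and forces \eqref{eq:sum} and \eqref{eq:diag}. We then construct an even center from these two conditions.

\subsection{Uniqueness and necessity}

\begin{proposition}
\label{prop:nec}
If $H$ has an odd center, then it has only one, and \eqref{eq:sum} and \eqref{eq:diag} hold.
\end{proposition}

Both assertions come from the following lemma.

\begin{lemma}
\label{lem:cross}
Let $P$ be an odd center, and let $M\neq P$ be a point of the closed quad $PA_1A_2A_3$. If $MA_1-PA_1=MA_3-PA_3=c$, then $d(M,A_5)-PA_5>c$.
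\end{lemma}

\begin{proof}
A shortest path from $M$ to $A_5$ has to leave the quad, so it contains a point $Y$ of a spoke $[PA_j]$ with $j\in\{1,3\}$. By the triangle inequality,
\begin{align*}
d(M,A_5)+PA_j&\geq (MY+YA_5)+(PY+YA_j)\\
&=(MY+YA_j)+(PY+YA_5)\geq MA_j+PA_5.
\end{align*}
Hence $d(M,A_5)-PA_5\geq c$. Equality would require $Y\in[PA_5]$ and $Y\in[MA_j]$. The first condition gives $Y=P$, and the second then gives $c=MP$. But then $MA_k=MP+PA_k$ for both $k=1$ and $k=3$. The spokes $[PA_1]$ and $[PA_3]$ would both extend $[MP]$ beyond $P$, and would overlap.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Let $P$ be an odd center, and suppose that $M\neq P$ is another one. By \eqref{eq:tang}, the difference $MA_j-PA_j$ is the same for $j=1,3,5$. After an even shift of the labels, $M$ lies in the quad $PA_1A_2A_3$. Since $d(M,A_5)=MA_5$, this contradicts Lemma~\ref{lem:cross}.

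Summing \eqref{eq:tang} over even $i$ gives \eqref{eq:sum}. By \eqref{eq:tang} again, Lemma~\ref{lem:cross} applies to $M=A_2$ with $c=\ell_2-PA_3$, and yields
\[
d(A_2,A_5)>\ell_2-PA_3+PA_5=\ell_2-\ell_3+\ell_4.
\]
This is \eqref{eq:diag} for $i=2$, and even shifts of the labels give $i=4$ and $i=6$. Finally, by \eqref{eq:sum}, the inequalities \eqref{eq:diag} for $i$ and for $i+3$ are the same.
\end{proof}

\subsection{Existence}

\begin{proposition}
\label{prop:ex}
If \eqref{eq:sum} and \eqref{eq:diag} hold, then $H$ has an even center.
\end{proposition}

In this subsection the indices $i,k$ are even and $j$ is odd. By \eqref{eq:sum}, we can choose real numbers $r_2,r_4,r_6$ such that $r_{j+1}-r_{j-1}=\ell_{j-1}-\ell_j$ for every $j$. Define three weighted distances and their Voronoi cells by
\[
f_i(X)=r_i+d(A_i,X),\qquad V_i=\{X\in H : f_i(X)=\min_k f_k(X)\}.
\]
At the odd vertices we have
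\begin{equation}
\label{eq:vertex}
f_{j-1}(A_j)=f_{j+1}(A_j)<f_{j+3}(A_j).
\end{equation}
Indeed, the equality is the definition of the weights, and the inequality is \eqref{eq:diag}, because $f_{j+3}(A_j)-f_{j+1}(A_j)=d(A_j,A_{j+3})-\ell_j+\ell_{j+1}-\ell_{j+2}$.

\begin{lemma}
\label{lem:cells}
The cell $V_i$ contains every shortest path from $A_i$ to a point of $V_i$. It contains the two sides of $H$ at $A_i$, and is disjoint from the two sides at $A_{i+3}$.
\end{lemma}

\begin{proof}
Let $Y$ lie on a shortest path from $A_i$ to $X$. Then $f_i(X)=f_i(Y)+d(Y,X)$, while $f_k(X)\leq f_k(Y)+d(Y,X)$ for every $k$. Therefore
\begin{equation}
\label{eq:mono}
f_k(Y)-f_i(Y)\geq f_k(X)-f_i(X).
\end{equation}
This proves the first claim. The second follows, since $A_{i\pm1}\in V_i$ by \eqref{eq:vertex}. For the third, let $j=i+3$. The function $f_i-f_{j\pm1}$ is positive at $A_j$ by \eqref{eq:vertex}, hence on the whole side $[A_{j\pm1}A_j]$ by \eqref{eq:mono}.
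\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
We first find an interior point at which $f_2=f_4=f_6$. Let $e_2,e_4,e_6$ be the cube roots of unity in counterclockwise order, and consider the continuous map $F=f_2e_2+f_4e_4+f_6e_6$ from $H$ to $\mathbb{C}$. For every $i$,
\[
F=(f_{i+2}-f_i)\,e_{i+2}+(f_{i+4}-f_i)\,e_{i+4}.
\]
So the zeros of $F$ are the points of $V_2\cap V_4\cap V_6$, and by Lemma~\ref{lem:cells} there are none on $\partial H$. The boundary arc $A_{i-1}A_iA_{i+1}$ lies in $V_i$, so along it $F$ stays in the sector of angle $2\pi/3$ spanned by $e_{i+2}$ and $e_{i+4}$. By \eqref{eq:vertex}, it starts on the ray through $e_{i+2}$ and ends on the ray through $e_{i+4}$. Adding up the three arcs, we see that $F$ winds once around $0$ along $\partial H$. Hence $F$ vanishes at an interior point $P$.

We now check that $P$ is an even center. By Lemma~\ref{lem:cells}, a shortest path from $A_i$ to $P$ lies in $V_i$, and so avoids $A_{i+2}$, $A_{i+3}$ and $A_{i+4}$. Suppose that it contains $A_j$, where $j=i\pm1$. Then $f_i(P)=f_i(A_j)+d(A_j,P)$. The functions $f_{j-1}$ and $f_{j+1}$ agree at $A_j$ and at $P$, and one of them is $f_i$, so both satisfy this equality. This contradicts Lemma~\ref{lem:paths}(ii).

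By Lemma~\ref{lem:paths}(i), the path is therefore the segment $[A_iP]$, and it meets $\partial H$ only at $A_i$. In particular $f_i(P)=r_i+PA_i$ for every $i$, whence
\[
PA_{j-1}-PA_{j+1}=r_{j+1}-r_{j-1}=\ell_{j-1}-\ell_j
\]
for every $j$. This is \eqref{eq:tang}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}]
Shifting the labels by one preserves \eqref{eq:sum} and \eqref{eq:diag}, and exchanges odd and even centers. Hence Propositions~\ref{prop:nec} and~\ref{prop:ex} hold for both parities. This is Theorem~\ref{thm:criterion}, which contains Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
If $H$ is convex, then $d$ is the Euclidean distance, and Lemma~\ref{lem:paths} and the second paragraph of the proof of Proposition~\ref{prop:ex} can be omitted.
\end{remark}

\appendix

\section{Coupling constants}
\label{sec:ising}

Once both tilings are known to exist, their coupling constants can be compared by linear algebra. The square roots below are Chelkak's spinors, and Lemma~\ref{lem:boost} is a form of the propagation equation of \cite{Chelkak}. The expression of the star-triangle relation by products of three orthogonal matrices appears in \cite[Section 19]{Korepanov}, see also \cite[Section 4.1]{BKT}.

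Let $ABCD$ be a proper tangential quad with interior angles $2\alpha,2\beta,2\gamma,2\delta$, so that $\alpha+\beta+\gamma+\delta=\pi$. Define $s>0$ by
\[
s^2=\frac{\cot\beta+\cot\delta}{\cot\alpha+\cot\gamma}=\frac{\sin\alpha\,\sin\gamma}{\sin\beta\,\sin\delta}.
\]
Chelkak's coupling constant $J$ of the quad is given by $\sinh 2J=s$ if $A$ and $C$ are black (primal) vertices, and by $\sinh 2J=1/s$ if they are white.

Color the vertices as in Figure~\ref{fig:cube}. Let $Q_i$ be the quad having both sides of $H$ at $A_i$ among its sides, and let $J_i$ be its coupling constant. Thus $J_2,J_4,J_6$ belong to the triangle $A_1A_3A_5$, and $J_1,J_3,J_5$ to the star centered at $A_7$.

\begin{proposition}
\label{prop:ising}
The star-triangle relation holds: there is $R>0$ such that, for all $\sigma_1,\sigma_3,\sigma_5\in\{\pm1\}$,
\begin{equation}
\label{eq:st}
\cosh(J_1\sigma_1+J_3\sigma_3+J_5\sigma_5)=R\exp(J_2\sigma_1\sigma_3+J_4\sigma_3\sigma_5+J_6\sigma_5\sigma_1).
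\end{equation}
\end{proposition}

We identify the plane with $\mathbb{C}$ and begin with a single quad.

\begin{lemma}
\label{lem:boost}
Suppose that $ABCD$ is positively oriented. Let $u,v,u',v'$ be square roots of $B-A$, $B-C$, $D-A$, $D-C$, or of the four opposite numbers, such that $\arg(u'/u)=\alpha$, $\arg(u/v)=\beta$ and $\arg(v/v')=\gamma$. Then
\[
\begin{pmatrix}u'\\ v'\end{pmatrix}=\begin{pmatrix}\sqrt{1+s^2}&-s\\ -s&\sqrt{1+s^2}\end{pmatrix}\begin{pmatrix}u\\ v\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Write $[x,y]=\operatorname{Im}(x\bar y)$. By Cramer's rule, the real matrix sending $(u,v)$ to $(u',v')$ is
\[
T=\frac1{[u,v]}\begin{pmatrix}[u',v]&-[u',u]\\ -[v,v']&[u,v']\end{pmatrix},
\]
and all five brackets are positive. We have $u^2-v^2=u'^2-v'^2$, and also $|u|^2-|v|^2=|u'|^2-|v'|^2$ since the quad is tangential. As $(u,v)$ and $(\bar u,\bar v)$ form a basis of $\mathbb{C}^2$, the matrix $T$ preserves the form $x_1^2-x_2^2$. Given the signs of its entries, it has the stated shape, with some $t>0$ in place of $s$. In particular $\det T=1$, so $[u',v']=[u,v]$. Since $\arg(u'/v')=\pi-\delta$, we get
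\[
t^2=\frac{[u',u]\,[v,v']}{[u,v]\,[u',v']}=s^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ising}]
We may assume that $H$ is positively oriented and that $A_2-A_1>0$. To a path $A_1XYA_4$ along the edges of either tiling, attach square roots $(u_1,u_2,u_3)$ of $X-A_1$, $X-Y$, $A_4-Y$. Choose their signs so that $\arg u_1$ is half the angle in $H$ from $[A_1A_2]$ to $[A_1X]$, and so that $\arg(u_1/u_2)$ and $\arg(u_2/u_3)$ are half the angles on the left of the path at $X$ and at $Y$.

Moving the path across a quad $Q_i$ on its left changes two consecutive coordinates as in Lemma~\ref{lem:boost}, and fixes the remaining one. Call $T_i$ the resulting $3\times3$ matrix. It has determinant $1$ and preserves the form $\langle x,x\rangle=x_1^2-x_2^2+x_3^2$. For $i=6,1,2$ it acts on the first two coordinates, with $s=\sinh 2J_i$. For $i=3,4,5$ it acts on the last two, with $s=1/\sinh 2J_i$.

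One can move $A_1A_2A_3A_4$ to $A_1A_6A_5A_4$ across $Q_2,Q_4,Q_6$, or across $Q_3,Q_1,Q_5$. Hence $N=(T_5T_1T_3)^{-1}T_6T_4T_2$ fixes the real and imaginary parts of the initial triple. These span a plane, since $u_1/u_2$ is not real. If $n\neq0$ is orthogonal to that plane for $\langle\cdot,\cdot\rangle$, then the isometry $N$ has the form $Nx=x+\lambda\langle n,x\rangle n$, with $2\lambda+\lambda^2\langle n,n\rangle=0$. Since $\det N=1+\lambda\langle n,n\rangle=1$, we find $\lambda=0$. Thus $T_5T_1T_3=T_6T_4T_2$, and the top left entries give
\begin{equation}
\label{eq:cosh}
\cosh 2J_1=\cosh 2J_2\cosh 2J_6+\sinh 2J_2\sinh 2J_6\coth 2J_4.
\end{equation}
Even shifts of the labels give $J_3$ and $J_5$. Up to notation, this is the first formula of \cite[Theorem 1.2]{MRT}.

It is classical that, for any $J_2,J_4,J_6>0$, the system \eqref{eq:st} has a solution with $J_1,J_3,J_5,R>0$ \cite[Section 6.4]{Baxter}. So it remains to check that such a solution also satisfies \eqref{eq:cosh}. For $\sigma=\pm1$, apply the identity
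\[
\cosh^2x+\cosh^2y-2\cosh x\cosh y\cosh(x-y)=-\sinh^2(x-y)
\]
to $x=J_1+J_3+\sigma J_5$ and $y=x-2J_1$. By \eqref{eq:st}, it shows that
\[
e^{2\sigma J_4}\bigl(\cosh(2J_2+2\sigma J_6)-\cosh 2J_1\bigr)
\]
does not depend on $\sigma$. Equating its two values gives \eqref{eq:cosh}.
\end{proof}

\end{document}
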